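\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\mon}{\operatorname{mon}}

\begin{document}

\title[Staircase drawings]{Staircase drawings and $3$-dimensional box-drawings of optimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complete graph $K_n$ has a $3$-dimensional orthogonal box-drawing of volume $O(n^{5/2})$ with two bends per edge. This is optimal and closes a gap left by Biedl, Shermer, Whitesides and Wismath in 1999. For graphs with $n$ vertices and $m\ge n$ edges we show that three bends per edge always suffice for the optimal volume $O(m\sqrt n)$. Two bends suffice when $m\ge n^{3/2}\log n$, and do not when $n\log n\le m=o(n^{3/2})$.
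\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov and Barzdin (1967) found how much space is needed to build a network in three dimensions \cite{KB}. Orthogonal graph drawing asks the same question when each wire may turn only a few times. In this paper we find how many turns are needed to reach the optimal volume when the vertices are drawn as boxes.

\smallskip

A box-drawing of a graph represents the vertices by disjoint boxes in the integer grid and the edges by non-crossing grid paths. It is a $b$-bend drawing if no path turns more than $b$ times, and its volume is the number of grid points in its bounding box (see Section~\ref{sec:stair}).

\medskip

Biedl, Shermer, Whitesides and Wismath \cite{BSWW} proved that every box-drawing of $K_n$ has volume $\Omega(n^{5/2})$, and they attained this bound with three bends per edge. Their constructions with one and two bends have volume $O(n^3)$, and they left both gaps open. Biedl \cite{Biedl} dealt with the case of one bend. To our knowledge, no improvement on $O(n^3)$ has been found for two bends. We close this gap.

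\medskip

\begin{Theorem}\label{thm:complete}
The complete graph $K_n$ has a $2$-bend drawing of volume at most $(64+o(1))\,n^{5/2}$.
\end{Theorem}

\medskip

The order of the optimal volume of $K_n$ is therefore known for every positive number of bends.

\medskip

\begin{Corollary}\label{cor:complete}
The least volume of a $b$-bend drawing of $K_n$ is $\Theta(n^3)$ for $b=1$ and $\Theta(n^{5/2})$ for every $b\ge2$.
\end{Corollary}

\medskip

As in \cite{BSWW}, our vertices are vertical segments standing in a square array, and each edge lies in a horizontal plane. In \cite{BSWW} an edge spends one bend on stepping out of the row of its first vertex, because the other vertices of that row are in its way. We cut the segments to different lengths, so that their upper ends form a staircase. Near its upper end, a vertex then has a clear view along its row and its column in one direction each, and the first step is not needed. This serves half of the pairs of vertices. A second staircase at the lower ends, turned through a right angle, serves the other half.

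\medskip

For graphs with $n$ vertices and $m$ edges, Biedl, Thiele and Wood \cite{BTW} showed that the optimal volume in the worst case is $\Theta(m\sqrt n)$. Their drawings have four bends per edge, and they asked whether three are enough. We show that they are, and we locate the density at which two become enough.

\medskip

\begin{Theorem}\label{thm:general}
Let $n\le m\le\binom n2$, and consider the simple graphs with $n$ vertices and $m$ edges.
\begin{enumerate}
\item[(a)] Each has a $3$-bend drawing of volume $O(m\sqrt n)$.
\item[(b)] Each has a $2$-bend drawing of volume $O(m\sqrt n+n^2\log n)$.
\item[(c)] If $m\ge n\log n$, then for one of them every $2$-bend drawing has volume $\Omega(nm^{2/3})$.
\end{enumerate}
\end{Theorem}

\medskip

The bound in (b) is $O(m\sqrt n)$ once $m\ge n^{3/2}\log n$. The bound in (c) is of larger order than $m\sqrt n$ whenever $m=o(n^{3/2})$. We do not decide the logarithmic range in between. For graphs of bounded degree we find the exact exponent, which is $5/3$ with two bends, as against $3/2$ with three.

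\medskip

\begin{Theorem}\label{thm:bounded}
For fixed $d$, every graph with $n$ vertices and maximum degree at most $d$ has a $2$-bend drawing of volume $O(n^{5/3})$. For every $\varepsilon>0$ there is a $d$ such that, for all large $n$, some graph with $n$ vertices and maximum degree at most $d$ has no $2$-bend drawing of volume less than $n^{5/3-\varepsilon}$.
\end{Theorem}

\medskip

A different question about two bends, raised by Eades, Symvonis and Whitesides \cite{ESW} (see also \cite{Wood}), concerns graphs of maximum degree six whose vertices must be single points. We do not address it.

\medskip

Section~\ref{sec:stair} constructs the staircase drawings and proves Theorems~\ref{thm:complete} and~\ref{thm:general}(b). Section~\ref{sec:sparse} bounds the monotone subsets of a randomly ordered matrix, and deduces Theorem~\ref{thm:general}(a) and the first half of Theorem~\ref{thm:bounded}. The lower bounds are proved in Section~\ref{sec:lower}.

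\medskip
\section{Staircase Drawings}\label{sec:stair}
\medskip

\subsection{Definitions}
All graphs are simple. A {\em grid point} is a point of $\BZ^3$. A {\em grid line} is an axis-parallel line through a grid point, and a {\em grid plane} is a plane through a grid point perpendicular to an axis. The $z$-axis is vertical. A {\em box} is a product of three closed intervals with integer endpoints, any of which may be a single point. A {\em route} is a simple path made of segments of grid lines between grid points, with consecutive segments perpendicular. The points where two of its segments meet are its {\em bends}.

\medskip

A {\em drawing} of a graph assigns a box to each vertex and a route to each edge so that
\begin{itemize}
\item the boxes are pairwise disjoint;
\item the route of $vw$ has one endpoint in the box of $v$ and the other in the box of $w$, and is otherwise disjoint from all boxes;
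\item two routes meet only in common endpoints.
\end{itemize}
It is a {\em $b$-bend drawing} if every route has at most $b$ bends. Its {\em bounding box} is the smallest box containing it, and its {\em volume} is the number of grid points in the bounding box.

\medskip

A {\em placement} assigns distinct {\em cells} $(a_v,b_v)\in\BZ^2$ to the vertices $v$. We call $a_v$ the {\em column} of $v$ and $b_v$ its {\em row}. A {\em post} for $v$ is a box of the form $\{2a_v\}\times\{2b_v\}\times[z_1,z_2]$. If an edge is directed from a {\em tail} $v$ to a {\em head} $w$, its {\em corner} is $(a_w,b_v)$. A family of points of $\BZ^2$ is a {\em rising chain} if any two members $(i,j)$ and $(i',j')$ satisfy $(i-i')(j-j')>0$. It is a {\em falling chain} if any two members satisfy $(i-i')(j-j')<0$.

\medskip

\subsection{Stacking Layers}
Fix a placement, and give each vertex $v$ an integer {\em level} $t(v)$. A {\em row layer at time $\tau$} is a set of directed edges whose corners form a rising chain, and in which every edge, with tail $v$ and head $w$, satisfies
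\begin{enumerate}
\item[(L1)] $a_w\le a_v$ and $b_w>b_v$;
\item[(L2)] $\tau\le t(v)$ and $\tau\le t(w)$;
\item[(L3)] $t(u)<\tau$ for every vertex $u$ with $b_u=b_v$ and $a_u<a_v$.
\end{enumerate}
A {\em column layer} is defined in the same way, with rows and columns interchanged throughout.

\begin{lemma}[Stacking Lemma]\label{lem:stack}
If the edges of a graph are partitioned into $h$ row and column layers, then the graph has a $2$-bend drawing in $\BR^2\times[0,h]$. Each vertex is a post with lower end at height $0$, and each route lies at a positive height. If the cells lie in $\{1,\dots,K\}\times\{1,\dots,K'\}$, then the drawing lies over $[1,2K]\times[1,2K']$.
\end{lemma}

\begin{proof}
Number the layers so that their times satisfy $\tau_1\le\dots\le\tau_h$. Let the post of $v$ run from height $0$ to height $|\{z:\tau_z\le t(v)\}|$. It reaches height $z\ge1$ exactly when $\tau_z\le t(v)$. We draw the $z$th layer at height $z$. By symmetry it is enough to treat a row layer, in which we route the edge from $v$ to $w$ along
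$$(2a_v,2b_v)\to(2a_w-1,2b_v)\to(2a_w-1,2b_w)\to(2a_w,2b_w).$$
By (L2), both endpoints lie on the correct posts. By (L1), every other point of the route with two even coordinates has the form $(2a,2b_v)$ with $a<a_v$. By (L3), no post over such a point reaches height $z$.

Now take two edges of the layer, with corners $(a,b)$ and $(a',b')$, where $a<a'$ and $b<b'$. The first route lies in $\{y=2b\}\cup\{x\le 2a\}$. The second lies in $\{x\ge 2a'-1,\ y\ge 2b'\}$. These sets are disjoint.
\end{proof}

\medskip

\subsection{The Two Staircases}
A vertex of large degree needs a clear view for a long time, so we surround it with empty cells. Give each vertex $v$ a positive integer {\em weight} $\omega_v$. A placement is {\em spaced} if any two vertices $u,v$ in a common row or column are at distance at least $\max(\omega_u,\omega_v)$. For each $v$, also divide the neighbors of $v$ into sets $N_0(v),\dots,N_{\omega_v-1}(v)$, which may be empty.

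\begin{proposition}\label{prop:stair}
Suppose that a graph has a spaced placement in $\{1,\dots,K\}^2$ with all weights at most $W$. Suppose also that no set $N_\lambda(v)$ has more than $\mu$ members in one row or in one column, where $\mu\ge1$. Then the graph has a $2$-bend drawing of volume at most
$$8K(2K+W)(2K+1)^2\mu.$$
\end{proposition}

\begin{proof}
We first draw the edges $vw$ with $(a_w-a_v)(b_w-b_v)\le0$. Put $t(v)=a_v+b_v$, and direct each such edge from $v$ to $w$ so that $t(v)\le t(w)$. Then exactly one of $a_w-a_v$ and $b_w-b_v$ is positive. If $w\in N_\lambda(v)$, give the edge the time $\tau=t(v)-\lambda$. Condition (L2) holds, and $3-W\le\tau\le2K$.

Consider the edges with $b_w>b_v$. They satisfy (L1). If $b_u=b_v$ and $a_u<a_v$, then spacing gives $t(u)\le t(v)-\omega_v<\tau$, so (L3) holds as well. By (L2) and (L3), edges with the same time and the same corner have the same tail $v$. Their heads then lie in one set $N_\lambda(v)$ and in one column, so there are at most $\mu$ such edges. Give them distinct numbers from $\{1,\dots,\mu\}$.

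Put two edges in the same class if they have the same time, the same number and the same value of $a_w-b_v$. The corners in a class are distinct and lie on a line of slope one, so each class is a row layer. There are at most $(2K+W-2)(2K-1)\mu$ classes. In the same way, the edges with $a_w>a_v$ fall into at most this many column layers. The Stacking Lemma draws all these edges at heights between $1$ and $h=2(2K+W-2)(2K-1)\mu$.

\medskip

The remaining edges satisfy $(a_w-a_v)(b_w-b_v)>0$. Apply the construction above to them, using the placement $(K+1-a_v,b_v)$, and transform the result by $(x,y,z)\mapsto(2K+2-x,y,-z)$. The routes now lie at negative heights, and the post of $v$ lies over $(2a_v,2b_v)$ again. The two posts of $v$ meet at height $0$ and form one post. The whole drawing lies in $[1,2K+1]^2\times[-h,h]$, and $2h+1\le8K(2K+W)\mu$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
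Let $K=\lceil\sqrt n\,\rceil$ and give every vertex weight $1$. Any placement in $\{1,\dots,K\}^2$ satisfies Proposition~\ref{prop:stair} with $W=1$ and $\mu=K$. The volume is at most $8K^2(2K+1)^3$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Put $D=\lceil m/n+\sqrt n\,\rceil$, $K=\lceil5\sqrt n\,\rceil$ and $\omega_v=\max(1,\lceil\deg(v)/D\rceil)$. Then $\omega_v\le K$ and $\sum_v\omega_v\le n+2m/D\le3n$. Choose the sets $N_\lambda(v)$ to have at most $D$ members each.

Place the vertices in $\{1,\dots,K\}^2$ one at a time, in order of nonincreasing weight. A vertex $u$ that has been placed forbids the cells in its row or column at distance less than $\omega_u$ from it. Choose each new cell uniformly at random among those not forbidden. The result is a spaced placement. At most $4\sum_u\omega_u\le K^2/2$ cells are ever forbidden. Hence, whatever the earlier choices, a vertex lands in a given row or column with probability at most $2/K$.

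Let $\mu=\lceil 4eD/K+\log_2(12nK)\rceil$. The probability that a given set $N_\lambda(v)$ has at least $\mu$ members in a given row or column is at most
$$\binom D\mu\Big(\frac2K\Big)^\mu\le\Big(\frac{2eD}{K\mu}\Big)^\mu\le2^{-\mu}\le\frac1{12nK}.$$
There are at most $3n\cdot2K$ such events, so some placement avoids them all. Proposition~\ref{prop:stair} gives volume $O(K^4\mu)=O(m\sqrt n+n^2\log n)$.
\end{proof}

\medskip
\section{Sparse Graphs}\label{sec:sparse}
\medskip

So far every rising chain has been part of a line of slope one. For sparse graphs this is wasteful, and we need general chains.

\subsection{Monotone Sets}
Let $M=(M_{ij})$ be a matrix of nonnegative integers. A set of positions is {\em monotone} if no two of its members form a rising chain, or if no two form a falling chain. Let $\mon(M)$ be the largest sum of the entries of $M$ over a monotone set.

Put $M_{ij}$ tokens on the position $(i,j)$. Dilworth's theorem \cite{Dilworth} says that a finite partially ordered set can be partitioned into as many chains as its largest antichain has elements. So the tokens can be partitioned into at most $\mon(M)$ rising chains, and also into at most $\mon(M)$ falling chains.

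\medskip

Let $N_\ell$ be the number of entries of $M$ in $[2^\ell,2^{\ell+1})$, and put
$$\Phi(M)=\sum_{\ell\ge0}2^\ell\sqrt{N_\ell}.$$
Sums of this kind control greedy lattice paths with independent weights \cite{Martin}. In the next lemma only the order of the rows and columns is random. The proof uses the bracketing method for empirical processes (see \cite{VW}).

\begin{lemma}\label{lem:mon}
Suppose that every row and column of $M$ has sum at most $R$. Let $M'$ be obtained by permuting the rows and the columns of $M$ independently and uniformly at random. Then
$$\BE\,\mon(M')\le16R+144\,\Phi(M).$$
\end{lemma}

\begin{proof}
A monotone set can be listed so that both coordinates change monotonically. Each member is then the first in its row or the first in its column. So the set is the union of a monotone set with at most one member in each row and one with at most one member in each column. With the two directions of monotonicity, this gives four symmetric cases. It suffices to prove the bound $4R+36\Phi(M)$ in one of them.

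Fix the order of the columns, and order the rows by independent uniform variables $u_i\in[0,1]$. We must show that
\begin{equation}\label{eq:sup}
\BE\,\sup_P\sum_iM_{i,P(u_i)}\le4R+36\,\Phi(M),
\end{equation}
where $P$ runs over the nondecreasing maps from $[0,1]$ to the set of columns.

\medskip

Fix $\ell$ with $N_\ell>0$, and call a position {\em marked} if its entry lies in $[2^\ell,2^{\ell+1})$. Let $X_\ell(P)$ be the number of rows $i$ for which $(i,P(u_i))$ is marked. Let $y_j$ be the number of marked positions in column $j$, and put $Y_\ell(P)=\int_0^1y_{P(u)}\,du$. We claim that
\begin{equation}\label{eq:level}
\BE\,\sup_P\big(X_\ell(P)-2Y_\ell(P)\big)\le18\sqrt{N_\ell}.
\end{equation}

Put $q=\lceil\sqrt{N_\ell}\,\rceil$. Cut the columns into consecutive blocks $B_1,\dots,B_h$. Each block is the longest initial run of the remaining columns with at most $q$ marked positions, or a single column if that run is empty. Two consecutive blocks contain more than $q$ marked positions, so $h\le2q$.

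Given $P$, choose $0=\theta_0\le\dots\le\theta_h=1$ so that $P^{-1}(B_g)$ lies between $(\theta_{g-1},\theta_g)$ and $[\theta_{g-1},\theta_g]$. Put $\sigma_g=\lfloor q\theta_g\rfloor$ and $U_g=[\sigma_{g-1}/q,(\sigma_g+1)/q]$. At most $\binom{h-1+q}{q}\le2^{3q}$ sequences $\sigma$ occur. Let $X_\sigma$ be the number of rows $i$ such that, for some $g$, we have $u_i\in U_g$ and row $i$ has a marked position in $B_g$. Then $X_\ell(P)\le X_\sigma$, and
$$\BE X_\sigma\le\sum_g\Big(\theta_g-\theta_{g-1}+\frac2q\Big)\sum_{j\in B_g}y_j\le Y_\ell(P)+q+2q.$$
Here $Y_\ell(P)$ accounts for the blocks that are single columns, $q$ for the other blocks, and $2q$ for the terms $2/q$.

The variable $X_\sigma$ is a sum of independent indicators. Since $1+(e-1)p\le e^{2p}$ for $p\ge0$, we have $\BE\exp(X_\sigma-2\BE X_\sigma)\le1$. By Jensen's inequality,
$$\BE\max_\sigma\,(X_\sigma-2\BE X_\sigma)\le\ln 2^{3q}\le3q.$$
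So the left side of \eqref{eq:level} is at most $9q$, and the claim follows.

\medskip

Finally, $\sum_iM_{i,P(u_i)}\le\sum_\ell2^{\ell+1}X_\ell(P)$, and the bound on the column sums gives $\sum_\ell2^\ell Y_\ell(P)\le R$. Multiplying \eqref{eq:level} by $2^{\ell+1}$ and summing over $\ell$ proves \eqref{eq:sup}.
\end{proof}

\medskip

\subsection{Three Bends}
Let $G$ have $n$ vertices and $m\ge n$ edges. Put $k=\lceil\sqrt n\,\rceil$, $K=4k$ and $H=\lceil m/\sqrt n\,\rceil$, so that $k\le H$ and $m\le Hk$. A vertex is {\em light} if its degree is at most $H$, and {\em heavy} otherwise. An edge is {\em light} if both its ends are light. Direct the light edges arbitrarily. Given a placement of the light vertices, let $M_{ij}$ be the number of light edges with tail in row $i$ and head in column $j$.

\begin{lemma}\label{lem:place}
The light vertices have a placement in $\{1,\dots,K\}^2$ such that $\mon(M)=O(H)$ and the degrees of the vertices in any row or column sum to at most $3H$.
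\end{lemma}

\begin{proof}
List the light vertices by nonincreasing degree, and cut the list into groups of $k$, the last of which may be smaller. Place the vertices one at a time. Choose each cell uniformly among the unoccupied cells that share no row or column with an earlier vertex of the same group.

A row or column then contains at most one vertex from each group. Each degree in a group after the first is at most the average degree in the preceding group. So the degrees in a row or column sum to at most $H+2m/k\le3H$.

At each step at least $(3k)^2-n\ge K^2/2$ cells are available. An event depending on the cells of at most six vertices is therefore at most $2^6$ times as likely as it would be for independent uniform cells. The sum $\sum M_{ij}^3$ counts the ordered triples of light edges, with repetition, that have a common corner. Build such a triple one edge at a time. Call a tail {\em new} if it is not the tail of an earlier edge of the triple, and likewise for heads. For independent uniform cells, each new tail or head after the first edge contributes a factor $1/K$ to the probability of a common corner. For the second or third edge there are at most $m$ choices with both ends new, at most $4H$ with exactly one end new, and at most $4$ with neither new. Hence
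$$\BE\sum M_{ij}^3\le2^6m\Big(\frac m{K^2}+\frac{4H}K+4\Big)^2=O(H^3/k).$$

Fix a placement with $\sum M_{ij}^3=O(H^3/k)$. Then $N_\ell\le K^2$ and $N_\ell=O(8^{-\ell}H^3/k)$. Use the first bound when $2^\ell\le H/k$ and the second otherwise. Both parts of the sum $\Phi(M)$ are bounded by geometric series, and $\Phi(M)=O(H)$. By Lemma~\ref{lem:mon}, some permutation of the rows and columns makes $\mon(M)=O(H)$.
\end{proof}

In the next proof the light edges have routes of the shape used in \cite{BSWW}. The other edges are assigned to planes by edge coloring, a standard device in this subject (see \cite{ESW,BTW}).

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Every box will span the full height of the drawing. Draw the light vertices as posts, placed as in Lemma~\ref{lem:place}. Give each heavy vertex $v$ an interval $I_v$ of $\lceil\deg(v)/H\rceil$ consecutive integers. These sizes sum to at most $4m/H\le K$, so we may take the intervals to be disjoint subsets of $\{K+1,\dots,2K\}$. Draw $v$ as the box over the square $[2\min I_v+1,\,2\max I_v+1]^2$.

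\medskip

A light edge from $v$ to $w$ is routed in a horizontal plane along
\begin{align*}
(2a_v,2b_v)&\to(2a_v,2b_v+1)\to(2a_w+1,2b_v+1)\\
&\to(2a_w+1,2b_w)\to(2a_w,2b_w).
\end{align*}
It meets the boxes only at its endpoints. Its other grid points lie on two rays from $(2a_w+1,2b_v+1)$, with directions $(\alpha,0)$ and $(0,\beta)$ for some signs $\alpha$ and $\beta$. Call the union of these rays the {\em hook} of the edge.

Sort the light edges into four types according to $(\alpha,\beta)$. Partition each type into at most $\mon(M)$ classes, whose corners form rising chains if $\alpha=\beta$ and falling chains otherwise. Of any two hooks in one class, one lies in the open quadrant bounded by the other. So the routes of a class meet only in common endpoints, and the class can be drawn in one plane. This takes $O(H)$ planes in all.

\medskip

Direct each remaining edge so that its tail $v$ is heavy, and let $w$ be its head. Assign to it an index $i\in I_v$ and an index $j$, where $j=a_w$ if $w$ is light and $j\in I_w$ if $w$ is heavy. We can do this so that each index greater than $K$ is used at most $H$ times in each role. The pairs $(i,j)$ form a bipartite multigraph of maximum degree at most $3H$. Greedy edge coloring divides it into at most $6H$ matchings.

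Give each matching two new planes, at heights $z$ and $z+1$. The edge with indices $(i,j)$ leaves the box of $v$ along the line $y=2i+1$ at height $z$, and runs to $x=2j+1$. It rises to height $z+1$ and follows the line $x=2j+1$ towards $w$. If $w$ is heavy, it stops on reaching the box of $w$. If $w$ is light, it runs to $y=2b_w$ and takes one step to the post of $w$.

The line $y=2i+1$ meets no box except that of $v$, and the line $x=2j+1$ meets none except possibly that of $w$. Within a matching the indices $i$ are distinct and so are the indices $j$, so the routes are disjoint. Each has at most three bends. The drawing has height $O(H)$ and a base of area $O(K^2)$, so its volume is $O(m\sqrt n)$.
\end{proof}

\medskip

\subsection{Bounded Degree}
When the degree is bounded, a proper coloring lets us put every edge in a row layer. It then pays to use an array with many more rows than columns.

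\begin{proposition}\label{prop:bounded}
For fixed $d$, every graph with $n$ vertices and maximum degree at most $d$ has a $2$-bend drawing of volume $O(n^{5/3})$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Put $s=\lceil n^{1/3}\rceil$. Color the vertices properly with $0,\dots,d$, and give them independent uniform {\em labels} in $\{1,\dots,s\}$. A {\em class} is the set of vertices with a given color and label. Its expected size is at most $s^2$. Divide the edges into at most $2d$ matchings. The number of edges of one matching between two given classes is binomial, with mean at most $s$. By Chernoff's inequality and a union bound, we can fix labels for which every class has at most $2s^2$ vertices and any two classes are joined by at most $4ds$ edges. Give the vertices of each class distinct {\em numbers} in $\{1,\dots,2s^2\}$.

For each color $c$ choose uniform random permutations $\pi_c$ of $\{1,\dots,s\}$ and $\rho_c$ of $\{1,\dots,2s^2\}$, all independently. If $v$ has color $c$, label $j$ and number $i$, put
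$$a_v=(d-c)s+\pi_c(j),\qquad b_v=2cs^2+\rho_c(i),\qquad t(v)=cs+\pi_c(j).$$
Direct each edge towards the larger color, and let its time be the level of its tail. Conditions (L1) and (L2) hold. So does (L3), because all vertices in a row have the same color.

Fix a class of color $c$ and a color $c'>c$. The edges from this class to vertices of color $c'$ have a common time. Let $M_{ij}$ count those whose tail has number $i$ and whose head has label $j$. The row and column sums of $M$ are at most $4ds$. Its entries are at most $d$, and at most $2ds^2$ of them are nonzero, so $\Phi(M)=O(s)$. The permutations $\rho_c$ and $\pi_{c'}$ order its rows and columns at random. By Lemma~\ref{lem:mon}, these edges can be partitioned into an expected number $O(s)$ of row layers.

There are $O(s)$ choices of the class and of $c'$, so some choice of permutations gives $O(s^2)$ layers in all. The Stacking Lemma gives a drawing of volume $O(s\cdot s^2\cdot s^2)=O(n^{5/3})$.
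\end{proof}

\medskip
\section{Lower Bounds}\label{sec:lower}
\medskip

The lower bounds in \cite{BSWW,BTW} count the routes that cross a separating plane. We begin in the same way. We then show that routes with two bends can be recovered from so little information that few graphs have small $2$-bend drawings.

\subsection{Separating Planes}
Put $\delta=1/12000$. A grid plane {\em separates} two families of boxes if they lie in opposite open half-spaces of the plane.

\begin{lemma}\label{lem:dichotomy}
For any $n$ boxes, at least one of the following holds.
\begin{enumerate}
\item[(i)] Some grid line meets at least $3\delta n$ of the boxes.
\item[(ii)] There are two families $A$ and $B$, each of at least $\delta n$ boxes, and two perpendicular grid planes that both separate $A$ from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each axis, order the boxes by their largest coordinate along that axis. Take the $25$ grid planes perpendicular to the axis at the coordinates of rank $\lceil jn/25\rceil$, for $1\le j\le25$. A box that meets none of these planes is {\em thin} for the axis. The thin boxes lie in $25$ open slabs, each containing at most $n/25$ of them.

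Suppose that (i) fails. A box that fails to be thin for two axes meets one of $3\cdot25^2$ grid lines, so there are at most $9\cdot25^2\delta n\le n/2$ such boxes. Hence, for some two axes, at least $n/6$ boxes are thin for both. The slabs of these two axes sort those boxes into a $25\times25$ table. Call an entry of the table {\em rich} if it holds at least $n/(12\cdot25^2)\ge\delta n$ boxes. The rich entries hold at least $n/12$ boxes in all. One row and one column of the table hold at most $2n/25<n/12$. So two rich entries lie in different rows and different columns, which gives (ii).
\end{proof}

Call a graph with $n$ vertices {\em $\kappa$-joined} if there are at least $\kappa$ edges between any two disjoint sets of at least $\delta n$ vertices.

\begin{lemma}\label{lem:planes}
Let $\kappa\ge n\ge3/\delta$, and consider a drawing of volume $V$ of a $\kappa$-joined graph with $n$ vertices. In case (i) of Lemma~\ref{lem:dichotomy} we have $V\ge3\delta n\kappa$. In case (ii), each of the two planes contains at least $\kappa$ and at most $6V^2/(n\kappa)$ grid points of the bounding box.
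\end{lemma}

\begin{proof}
Let the bounding box have $X\times Y\times Z$ grid points. A plane separating two families of at least $\delta n$ boxes is met by at least $\kappa$ routes, in distinct grid points.

In case (i), say that the line is parallel to the $x$-axis. The boxes that it meets have disjoint $x$-ranges, so $X\ge3\delta n$. Since $\delta n\ge3$, some plane $x=x_0$ separates the first $\lceil\delta n\rceil$ of them from the last $\lceil\delta n\rceil$. Thus $YZ\ge\kappa$ and $V\ge3\delta n\kappa$.

In case (ii), say that the planes are $x=x_0$ and $y=y_0$. Then $YZ\ge\kappa$ and $XZ\ge\kappa$, so $X,Y\le V/\kappa$. It remains to prove that $Z\le6V/n$, that is, $XY\ge n/6$. Let $z_0$ be the least integer such that at least $n/3$ boxes lie strictly below the plane $z=z_0$. If one of the planes $z=z_0-1$ and $z=z_0$ meets at least $n/6$ boxes, we are done. Otherwise at least $n/3$ boxes lie strictly above $z=z_0$, and $XY\ge\kappa\ge n$.
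\end{proof}

\medskip

\subsection{Counting Routes}
A {\em frame} consists of a box $Q$, disjoint boxes in $Q$ for the $n$ vertices, and families $A,B$ with two planes as in Lemma~\ref{lem:dichotomy}(ii). A set of pairs in $A\times B$ is {\em routable} if it is the edge set of a $2$-bend drawing in $Q$ with these $n$ vertex boxes.

\begin{lemma}[Encoding Lemma]\label{lem:encode}
Suppose that $Q$ has at most $V$ grid points, of which at most $S$ lie on each of the two planes. Then the number of routable sets of size $k\ge1$ is at most
$$\Big(\frac{80^2e^2SV}{k^2}\Big)^k.$$
\end{lemma}

\begin{proof}
Say that the planes are $x=x_0$ and $y=y_0$, and fix a drawing of the routable set. Each route has a segment parallel to the $x$-axis that meets the first plane, and a segment parallel to the $y$-axis that meets the second. It has at most three segments, so one of these two is an end segment. Direct the route so that this segment comes first.

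Let $q$ be the point where the first segment meets its plane, and let $p$ be the far end of the second segment. The {\em type} of the route is the list of directions of its segments. There are at most $4\cdot4\cdot5=80$ types, and the type determines the plane. Routes of one type have distinct points $q$, since these are not endpoints. They also have distinct points $p$, since otherwise their second segments would overlap. Record the set of $k$ pairs $(\text{type},q)$ and, separately, the set of $k$ pairs $(\text{type},p)$. The number of possible records is at most $(80eS/k)^k(80eV/k)^k$. We show that the record determines the routable set.

\medskip

A route starts at the first box met on going backwards from $q$. If it has two segments, it ends at the box containing $p$. If it has three, it ends at the first box met on going from $p$ in the third direction. So we need only recover which $p$ belongs to which $q$.

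Fix a type and a grid plane parallel to its first two directions. Use coordinates $(\xi,\eta)$ on this plane, increasing in the first and second directions, in which the points $q$ have $\xi=0$. Each route under consideration contains a path
$$q=(0,\eta_q)\to(\xi_p,\eta_q)\to(\xi_p,\eta_p)=p,\qquad \xi_p\ge0,\quad\eta_p>\eta_q.$$
Let $q$ be the point with the largest $\eta_q$, and let $p$ be its partner. Suppose that another point $p'$ had $\eta_{p'}>\eta_q$ and $\xi_{p'}\le\xi_p$. The partner $q'$ of $p'$ has $\eta_{q'}<\eta_q$, so both routes would pass through $(\xi_{p'},\eta_q)$, which is impossible. Thus $p$ is the unique point with least $\xi$ among those with $\eta>\eta_q$. Remove $p$ and $q$ and repeat.
\end{proof}

\medskip

\begin{proposition}\label{prop:random}
There are constants $c,C>0$ with the following property. Let $Cn\le m\le\binom n2$ and $\kappa=\delta^2m/4$. Let $G$ be the random graph on $n$ vertices in which each edge appears independently with probability $m/n^2$. Then, with probability at least $3/4$,
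\begin{enumerate}
\item $G$ has at most $m$ edges and is $2\kappa$-joined, and
\item every $2$-bend drawing of a $\kappa$-joined spanning subgraph of $G$ has volume at least $c\,n^{1-Cn/m}m^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $C$ large makes $n$ large and gives $\kappa\ge n\ge3/\delta$. The expected number of edges is less than $m/2$. The expected number between two disjoint sets of at least $\delta n$ vertices is at least $4\kappa$. By Chernoff's inequality, (1) fails with probability at most $e^{-m/6}+3^ne^{-\kappa/2}$, which is less than $1/8$ for large $C$.

Put $C_1=6\cdot80^2e^2(4/\delta^2)^3$, and define $V$ and $S$ by
$$\frac{C_1V^3}{n^3m^2}=n^{-8n/\kappa},\qquad S=\frac{6V^2}{n\kappa}.$$
Then $V\le n^3$. Consider the frames that satisfy the hypothesis of the Encoding Lemma with these values. Up to translation there are at most $V^3$ choices of $Q$, then at most $V^{2n}$ choices of vertex boxes, $3^n$ of $A$ and $B$, and $(3V)^2$ of the planes. So there are at most $n^{7n}$ such frames.

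Let $k=\lceil\kappa\rceil$. For a given frame, the probability that $G$ contains a routable set of size $k$ is at most
$$\Big(\frac{80^2e^2SV}{\kappa^2}\cdot\frac m{n^2}\Big)^k=\Big(\frac{C_1V^3}{n^3m^2}\Big)^k\le n^{-8n}.$$
With probability at least $1-n^{-n}$, this happens for none of the frames. Assume so, and take a $2$-bend drawing of a $\kappa$-joined spanning subgraph of $G$.

In case (i) of Lemma~\ref{lem:dichotomy}, its volume is at least $3\delta n\kappa=\frac34\delta^3nm$. In case (ii) its volume exceeds $V$. Otherwise Lemma~\ref{lem:planes} would give one of the frames above, and any $k$ edges of the subgraph between $A$ and $B$ would form a routable set. Since $V=C_1^{-1/3}n^{1-32n/(3\delta^2m)}m^{2/3}$, statement (2) follows.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
We may assume that $n$ is large, so that $m\ge Cn$. Take a graph satisfying both parts of Proposition~\ref{prop:random}, and add edges until it has $m$. Since $m\ge n\log n$, the factor $n^{-Cn/m}$ is bounded below by a positive constant.
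\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The first statement is Proposition~\ref{prop:bounded}. For the second, put $m=\lambda n$, where $\lambda\ge\max(C,2C/\varepsilon)$ is a fixed integer. In the random graph of Proposition~\ref{prop:random} we have $\BE\sum_v\deg(v)^2\le2\lambda^2n$. By Markov's inequality, some graph satisfies (1), (2) and $\sum_v\deg(v)^2\le4\lambda^2n$.

Let $d=\lceil16\lambda/\delta^2\rceil$, and delete all edges at vertices of degree greater than $d$. At most $4\lambda^2n/d\le\kappa$ edges are deleted, so the remaining graph is $\kappa$-joined. Its maximum degree is at most $d$, and each of its $2$-bend drawings has volume at least $c\,n^{5/3-\varepsilon/2}$.
\end{proof}

\medskip

\subsection{Complete Graphs}
The one-bend case of Corollary~\ref{cor:complete} is the subject of \cite{Biedl}, and we claim no novelty for it. We include its lower bound because it follows quickly from the lemmas above.

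\begin{proof}[Proof of Corollary~\ref{cor:complete}]
By \cite{BSWW}, every drawing of $K_n$ has volume $\Omega(n^{5/2})$, and some $1$-bend drawing has volume $O(n^3)$. Given Theorem~\ref{thm:complete}, it remains to show that a $1$-bend drawing has volume $\Omega(n^3)$.

The graph $K_n$ is $\delta^2n^2$-joined, so Lemma~\ref{lem:planes} settles case (i) of Lemma~\ref{lem:dichotomy}. In case (ii), choose the axes so that both planes are vertical. Every route between $A$ and $B$ is then horizontal, so each $z$-range in $A$ meets each $z$-range in $B$. If two $z$-ranges in $A$ are disjoint, then all those in $B$ have a common point. If not, all those in $A$ do. So some $n'\ge\delta n$ boxes meet one grid plane $z=z_0$.

Apply Lemma~\ref{lem:dichotomy} to the drawing of $K_{n'}$ on these boxes, and let its bounding box have $X\times Y\times Z$ grid points. Again only case (ii) needs attention. The planes must have the form $x=x_0$ and $y=y_0$, and $XZ,YZ\ge\delta^2n'^2$. Call a box of the new family $A\cup B$ {\em $x$-visible} at an integer height if, at that height, a segment of a grid line parallel to the $x$-axis joins it to the plane $x=x_0$ and meets no other box of $A\cup B$. Define {\em $y$-visible} likewise. At any height at most $2Y$ boxes are $x$-visible and at most $2X$ are $y$-visible.

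As we move away from $z=z_0$, boxes can only disappear. So the heights at which a box is $x$-visible form at most two intervals, and the same holds for $y$. Each edge between $A$ and $B$ gives an $x$-interval of one end that meets a $y$-interval of the other. When two intervals meet, one contains the lower endpoint of the other. Hence $\delta^2n'^2\le4n'(X+Y)$, and $XYZ\ge\delta^4n'^3/8$.
\end{proof}

\end{document}
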